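\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\zb}{\mathbb{Z}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\mb}{\mathbb{M}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\susp}{\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\kzero}{\operatorname{K}_0}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
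\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Linking form and higher mutation rule]
{Linking form and generalized mutation rule for higher cluster--tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rule relating the exchange matrices of any two locally bounded
$d$-cluster--tilting subcategories of a Hom-finite triangulated category.
For $d=2$ it is Palu's generalized mutation rule, and for larger $d$ it contains
a correction term. We show that, for every odd $d\geq 5$, two exchange matrices
in a $d$-Calabi--Yau category need not be congruent, although they always present
the same linking form on the Grothendieck group.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{Pa}, Y.~Palu compared two arbitrary cluster--tilting subcategories of an
algebraic 2-Calabi--Yau category. He proved that their exchange matrices satisfy
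$B=GB'G^t$, where $G$ is an invertible matrix of indices, and he computed the
Grothendieck group as the cokernel of $B$. The second result was extended to
$d$-cluster--tilting subcategories by F.~Fedele~\cite{Fe}, using the index of
P.~J\o rgensen~\cite{Jo} (see also~\cite{JS}). The first was extended to
2-Calabi--Yau extriangulated categories by J.~Grabowski and
M.~Pressland~\cite{GP}. We know of no such rule for $d>2$. One obstacle is that the
invertibility of $G$, which holds in the 2-Calabi--Yau case~\cite{DK}, fails
already for $d=3$.

We prove a rule for all $d\geq2$. The category is only assumed to be Hom-finite and
triangulated: it need not be algebraic or Calabi--Yau. The rule
(theorem~\ref{theo: rule}) reads
$$
\begin{pmatrix} B & G\\ G^t & E\end{pmatrix}^{-1}
=\begin{pmatrix} -E' & H^t\\ H & -B'\end{pmatrix}.
$$
Here $G$ and $H$ are matrices of indices and coindices, and $E$ and $E'$ are Euler
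characteristics of relative extension groups. Thus $B'$ is computed from $B$, $G$
and $E$. For $d=2$, the matrices $E$ and $E'$ vanish and one recovers Palu's formula.
The proof rests on a reciprocity law between triangles. This law also puts a linking
form on the torsion of the Grothendieck group of any Hom-finite triangulated category,
and every exchange matrix presents this form. In the $d$-Calabi--Yau case, the
exchange matrices of two cluster--tilting objects become congruent after adding
unimodular blocks.

One would like them to be congruent as they stand, as they are for $d=2$. We show that
this is false for every odd $d\geq5$ (theorem~\ref{theo: counter}). For odd $d\geq 11$,
any two positive definite even unimodular lattices of the same rank occur as exchange
matrices in a single $d$-Calabi--Yau category. We do not decide the congruence question
for $d=3$. For even $d$, we show that congruence is equivalent to the equality of the
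numbers of indecomposable summands. That equality is the subject of a question of
Iyama~\cite[2.5]{Iy} and of a conjecture of Hanihara--Iyama~\cite{HI}, which we do not settle.

Section~\ref{section: notation} fixes the notation and states the results we need
from~\cite{IYo} and~\cite{IYa}. The reciprocity law and the linking form are in
section~\ref{section: kzero}, and the rule is proved in section~\ref{section: rule}.
The counterexamples are constructed in section~\ref{section: counter}.

\tableofcontents

\section{Notations and background}\label{section: notation}

Let $k$ be an algebraically closed field, $D=\Hom_k(-,k)$, and $d\geq2$ an integer.
Let $\cat$ be an essentially small, $k$-linear, Hom-finite triangulated category with
split idempotents and suspension $\susp$. We write $K$ for its split Grothendieck group,
and denote an object and its class in $K$ by the same letter. We put
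$$
\kappa(X,Y)=\sum_{i=1}^{d-1}(-1)^i\dim\cat(X,\susp^iY),
$$
which is a bilinear form on $K$.

\subsection{Cluster--tilting subcategories}\label{subsection: cts}

A functorially finite full subcategory $\tc$ is \emph{$d$-cluster--tilting} if each of
the two conditions
$$
\cat(\tc,\susp^iX)=0\ \text{ for }0<i<d,\qquad \cat(X,\susp^i\tc)=0\ \text{ for }0<i<d
$$
is equivalent to $X\in\tc$. Let $(T_a)_{a\in I}$ represent its indecomposable objects.
They form a basis of a subgroup $K(\tc)=\zb^{(I)}$ of $K$, and $x_a$ denotes the
$a$-th coordinate of $x\in K(\tc)$.

All our cluster--tilting subcategories are assumed to be \emph{locally bounded}: for each
$b$, the spaces $\cat(T_a,T_b)$ and $\cat(T_b,T_a)$ vanish for almost all $a$. This is
automatic for cluster--tilting objects. By taking approximations, we see that
$\cat(T_a,X)$ and $\cat(X,T_a)$ then vanish for almost all $a$, for every object $X$.

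A \emph{resolution} of $X=X_0$ is a sequence of triangles
$$
\Delta_i:\quad X_{i+1}\to U_i\to X_i\to\susp X_{i+1}\qquad(0\leq i\leq d-2),
$$
in which $U_i\to X_i$ is a right $\tc$-approximation. For $0\leq v<d$, the long exact
sequences give
\begin{equation}\label{eq: vanish}
\begin{gathered}
\cat(\tc,\susp^jX)=0\text{ for }0<j\leq v\\
\Longrightarrow\quad\cat(\tc,\susp^jX_i)=0\text{ for }0<j\leq\min(v+i,d-1).
\end{gathered}
\end{equation}
In particular $U_{d-1}:=X_{d-1}$ lies in $\tc$. The \emph{index} of $X$ is
$\ind X=\sum_{i=0}^{d-1}(-1)^iU_i$. Coresolutions, built from left approximations, and the
coindex $\coind X$ are defined dually. For $0<i<d$, put
$$
\Ext^i_\tc(X,Y)=\cok\big(\cat(U_{i-1},Y)\to\cat(X_i,Y)\big).
$$
The connecting morphisms give maps
\begin{equation}\label{eq: chain}
\Ext^i_\tc(X,Y)\hookrightarrow\cat(X_{i-1},\susp Y)\to\cat(X_{i-2},\susp^2Y)\to\cdots\to\cat(X,\susp^iY).
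\end{equation}
Their composition is injective if $\cat(\tc,\susp^jY)=0$ for $0<j<i$, and bijective if
this also holds for $j=i$.

\subsection{The exchange matrix}\label{subsection: matrix}

By local boundedness, each $T_b$ has a right almost split morphism in $\tc$. This is a
morphism $U\to T_b$ with $U\in\tc$ such that the image of $\cat(T_a,U)\to\cat(T_a,T_b)$
is the radical for all $a$. Complete it to a triangle
\begin{equation}\label{eq: ass}
X\to U\to T_b\to\susp X.
\end{equation}
The \emph{exchange matrix} $B$ of $\tc$ is defined by
$$
\sum_aB_{ab}T_a=T_b-U+\ind X .
$$
This is the alternating sum of the terms of the Auslander--Reiten $(d+2)$-angle
of~\cite{IYo}. If $d=2$ and $\cat$ is 2-Calabi--Yau, then $B_{ab}$ is the number of arrows
$T_b\to T_a$ minus the number of arrows $T_a\to T_b$, so that $-B$ is the matrix used in~\cite{Pa}.

\subsection{Calabi--Yau reduction}\label{subsection: reduction}

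The following two results are only used in section~\ref{section: counter}.

\smallskip
\noindent{\bfseries Theorem (Iyama--Yoshino~\cite[section 4]{IYo}).}
{\itshape
Let $\cat$ be $d$-Calabi--Yau and let $T$ be a summand of a $d$-cluster--tilting object.
Let $\zc$ be the full subcategory of the objects $X$ with $\cat(T,\susp^iX)=0$ for $0<i<d$.
Then the reduction $\zc/[T]$ is a $d$-Calabi--Yau triangulated category, and each triangle
of $\cat$ with its three terms in $\zc$ induces a triangle of $\zc/[T]$. The projection gives
a bijection between the $d$-cluster--tilting subcategories of $\cat$ containing $T$ and those
of $\zc/[T]$.}

\smallskip
A \emph{$(d+1)$-Calabi--Yau triple} $(\dc,\dc^\fd,S)$ consists of a Hom-finite
Krull--Schmidt triangulated category $\dc$, a triangulated subcategory $\dc^\fd$ and a silting
object $S$, subject to two conditions. First, $D\dc(X,Y)\simeq\dc(Y,\susp^{d+1}X)$
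bifunctorially for $X\in\dc^\fd$ and $Y\in\dc$. Second, the cohomology functors
$\dc(S,\susp^i-)$ define a t-structure on $\dc$ with $\dc^{\geq0}\subset\dc^\fd$.

\smallskip
\noindent{\bfseries Theorem (Iyama--Yang~\cite[section 5, Theorems 5.8 and 5.15]{IYa}).}
{\itshape
\begin{itemize}
\item[a)] The quotient $\dc/\dc^\fd$ is Hom-finite and $d$-Calabi--Yau, with split idempotents.
The projection is fully faithful on $\add S$, and $S$ becomes $d$-cluster--tilting.
\item[b)] Let $T$ be a summand of $S$, let $\uc=\dc/\thick T$ and let
$\uc^\fd=\dc^\fd\cap(\thick T)^\perp$. Then $(\uc,\uc^\fd,S)$ is a $(d+1)$-Calabi--Yau triple.
Moreover $\uc/\uc^\fd$ is triangle equivalent to the reduction of $\dc/\dc^\fd$ at $T$, by a
functor which fixes the summands of $S$.
\end{itemize}}

\section{The Grothendieck group and its linking form}\label{section: kzero}

\subsection{A reciprocity law}

Let $R$ be the free abelian group on the isomorphism classes of triangles of $\cat$. For a triangle
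$\Delta: X_2\to X_1\to X_0\xrightarrow{\gamma}\susp X_2$ and an object $Y$, put
$\partial\Delta=X_0-X_1+X_2$ and
\begin{align*}
\la Y,\Delta\ra&=\dim\cok\big(\cat(Y,X_1)\to\cat(Y,X_0)\big)=\rk\cat(Y,\gamma),\\
\la \Delta,Y\ra&=\dim\cok\big(\cat(X_1,Y)\to\cat(X_2,Y)\big)=\rk\cat(\gamma,\susp Y).
\end{align*}
These are the dimensions of the two defects of $\Delta$, in Auslander's sense. By linearity we
obtain a map $\partial:R\to K$, whose cokernel is $\kzero(\cat)$, and pairings
$K\times R\to\zb$ and $R\times K\to\zb$.

\begin{lem}\label{lem: reciprocity}
For all $\Theta,\Delta\in R$, we have $\la\Theta,\partial\Delta\ra=\la\partial\Theta,\Delta\ra$.
\end{lem}

\begin{proof}
Let $\Delta$ be as above and let $\Theta$ be a triangle
$Y_0\to Y_1\to Y_2\xrightarrow{w}\susp Y_0$. Consider the right and left $\cat$-modules
$$
M=\cok\big(\cat(-,X_1)\to\cat(-,X_0)\big),\qquad N=\cok\big(\cat(Y_1,-)\to\cat(Y_0,-)\big).
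$$
Rotating the triangles gives projective resolutions of $M$ and $N$. Therefore, for $i\leq2$, the space
$\operatorname{Tor}_i^\cat(M,N)$ is the $i$-th homology of each of the complexes
\begin{gather*}
N(\susp^{-1}X_0)\xrightarrow{f}N(X_2)\to N(X_1)\to N(X_0)\to0,\\
M(\susp Y_0)\xrightarrow{g}M(Y_2)\to M(Y_1)\to M(Y_0)\to0.
\end{gather*}
Taking Euler characteristics, we get
$\la\Theta,\partial\Delta\ra-\rk f=\la\partial\Theta,\Delta\ra-\rk g$.

Composition with $\gamma$ embeds $M$ in $\cat(-,\susp X_2)$. It identifies the image of $g$
with the space of the morphisms $\gamma hw$, where $h\in\cat(\susp Y_0,X_0)$. Composition with
$\susp^{-1}w$ embeds $N$ in $\cat(\susp^{-1}Y_2,-)$. It identifies the image of $f$ with the space of
the morphisms $\susp^{-1}(\gamma hw)$. Hence $\rk f=\rk g$.
\end{proof}

We now attach elements of $R$ to a $d$-cluster--tilting subcategory $\tc$. For a resolution of $X$,
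put $\rho_X=\sum_i(-1)^i\Delta_i$. Let $\sigma_X$ be the same alternating sum for a coresolution.
Let $s_b$ be the triangle~\eqref{eq: ass} minus $\rho_X$, where $X$ is its first term. Dually, let
$s^a$ be a triangle $T_a\to U\to X\to\susp T_a$, whose first morphism is left almost split in $\tc$,
minus $\sigma_X$. Almost split triangles are used as dual elements in a similar way in~\cite{We}.

\begin{lem}\label{lem: basic}
For $X\in\cat$, $T\in\tc$ and $a,b\in I$, we have:
\begin{itemize}
\item[a)] $\partial\rho_X=X-\ind X$, \ $\la T,\rho_X\ra=0$ \ and \ $\la\rho_X,T\ra=-\kappa(X,T)$;
\item[b)] $\partial\sigma_X=X-\coind X$, \ $\la\sigma_X,T\ra=0$ \ and \ $\la T,\sigma_X\ra=-\kappa(T,X)$;
\item[c)] $\la T_a,s_b\ra=\delta_{ab}=\la s^a,T_b\ra$, \ $\partial s_b=\sum_aB_{ab}T_a$ \ and \ $\partial s^a=\sum_bB_{ab}T_b$;
\item[d)] $(\ind X)_a=\la s^a,X\ra$ \ and \ $(\coind X)_b=\la X,s_b\ra$.
\end{itemize}
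In particular, the index, the coindex and $B$ do not depend on the choices made.
\end{lem}

\begin{proof}
The first two equalities in a) hold by construction. For any $Y$, we have
\begin{equation}\label{eq: euler}
-\la\rho_X,Y\ra=\sum_{i=1}^{d-1}(-1)^i\dim\Ext^i_\tc(X,Y),
\end{equation}
and the third follows from~\eqref{eq: chain}. Assertion b) is dual. In c), only the last equality is
not immediate from the definitions. The element $\partial s^a$ lies in $K(\tc)$, and
lemma~\ref{lem: reciprocity} gives
$$
(\partial s^a)_b=\la\partial s^a,s_b\ra=\la s^a,\partial s_b\ra=B_{ab}.
$$
Finally, $\la s^a,X-\ind X\ra=\la\partial s^a,\rho_X\ra=0$. This proves the first half of d),
and the second is dual.
\end{proof}

\subsection{The linking form}

Let $x,y\in K$ have torsion classes in $\kzero(\cat)$. Choose $\Delta\in R$ and $m>0$ with
$my=\partial\Delta$, and put
$$
\lk(x,y)=\frac{\la x,\Delta\ra}{m}\in\qb/\zb .
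$$

\begin{theo}\label{theo: kzero}
\begin{itemize}
\item[a)] This defines a bilinear form on the torsion subgroup of $\kzero(\cat)$.
\item[b)] Let $\tc$ be a $d$-cluster--tilting subcategory with exchange matrix $B$. Then
$\im B=\im B^t$ and $\kzero(\cat)\simeq\zb^{(I)}/\im B$. If $x,y\in\zb^{(I)}$ have torsion classes and
$my=Bv$, then $\lk(x,y)=x^tv/m$.
\item[c)] If $\cat$ has a $d$-cluster--tilting object, then $\lk$ is a perfect pairing.
\end{itemize}
\end{theo}

The description of $\kzero(\cat)$ in b) is Fedele's theorem~\cite[Theorem A]{Fe}, which is stated
there for categories with a Serre functor. Part a) needs no cluster--tilting subcategory.

\begin{proof}
Write $nx=\partial\Theta$ with $n>0$. By lemma~\ref{lem: reciprocity}, we have
$\la x,\Delta\ra/m=\la\Theta,y\ra/n$. This rational number therefore depends only on $x$ and $y$, and it is
bilinear. It is an integer if $x$ or $y$ lies in $\partial R$. This proves a).

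The map $K(\tc)\to\kzero(\cat)$ is onto by lemma~\ref{lem: basic} a), and its kernel contains $\im B$.
If $y=\partial\Delta$ lies in $K(\tc)$, then
$$
y_a=\la s^a,\partial\Delta\ra=\la\partial s^a,\Delta\ra=\sum_bB_{ab}\la T_b,\Delta\ra .
$$
Hence the kernel is $\im B$. Dually, it is $\im B^t$. The formula for $\lk$ is obtained by taking
$\Delta=\sum_bv_bs_b$. For a finite integer matrix $B$, this formula gives a perfect pairing between
the torsion subgroups of $\cok B^t$ and $\cok B$, as one sees on the Smith normal form. This proves c).
\end{proof}

\section{The generalized mutation rule}\label{section: rule}

\subsection{The rule}

Let $\tc$ and $\tc'$ be two $d$-cluster--tilting subcategories, with indecomposable objects
$(T_a)_{a\in I}$ and $(T'_j)_{j\in J}$. The constructions relative to $\tc'$ carry a prime. We use
minimal approximations, and abbreviate $\rho_j=\rho_{T'_j}$ and $\sigma'_a=\sigma'_{T_a}$. Define
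$$
G_{aj}=(\ind T'_j)_a,\qquad H_{ja}=(\coind' T_a)_j,
$$
$$
E_{lj}=\sum_{i=1}^{d-1}(-1)^i\dim\Ext^i_\tc(T'_l,T'_j)=-\la\rho_l,T'_j\ra,\qquad
E'_{ab}=-\la T_a,\sigma'_b\ra .
$$
Thus $E'$ is the dual of $E$: it is the same alternating sum, formed with the $\tc'$-coresolutions
of the $T_b$.

\begin{theo}[Generalized mutation rule]\label{theo: rule}
The matrices
$$
W=\begin{pmatrix} B & G\\ G^t & E\end{pmatrix}\qquad\text{and}\qquad
W'=\begin{pmatrix} -E' & H^t\\ H & -B'\end{pmatrix}
$$
have finitely many non-zero entries in each column, and they are inverse to each other.
\end{theo}

\begin{proof}
We realize $W$ and $W'$ as changes of basis. Let $\mb$ be the group of the triples
$(x,x',\Theta)$ in $K(\tc)\times K(\tc')\times R$ such that $\partial\Theta=x-x'$. For
$\mu=(x,x',\Theta)$ and $\nu=(y,y',\Delta)$ in $\mb$, put
\begin{equation}\label{eq: form}
(\mu,\nu)=\la\Theta,y\ra+\la x',\Delta\ra=\la\Theta,y'\ra+\la x,\Delta\ra .
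\end{equation}
The two expressions agree by lemma~\ref{lem: reciprocity}. Consider the following four families in $\mb$,
each indexed by $I\sqcup J$:
\begin{align*}
m^a&=(\partial s^a,0,s^a), & m^j&=(\ind T'_j,\,T'_j,-\rho_j),\\
m_a&=(\partial s_a,0,s_a), & m_j&=m^j,\\
n^a&=(T_a,\coind'T_a,\sigma'_a), & n^j&=(0,-\partial s'^j,s'^j),\\
n_a&=n^a, & n_j&=(0,-\partial s'_j,s'_j).
\end{align*}
Lemma~\ref{lem: basic} and the two expressions in~\eqref{eq: form} give
\begin{align}
(m^a,\nu)&=y_a, & (m^l,\nu)&=\kappa(T'_l,y)+\la T'_l,\Delta\ra,\label{eq: alpha}\\
(n^a,\nu)&=\la T_a,\Delta\ra, & (n^l,\nu)&=y'_l.\label{eq: beta}
\end{align}
By local boundedness, almost all of these numbers vanish. Hence~\eqref{eq: alpha} and~\eqref{eq: beta}
are the coordinates of two linear maps $\alpha$ and $\beta$ from $\mb$ to $\zb^{(I\sqcup J)}$.

Both maps vanish on the right radical $\mb^\perp$ of the form. If $\alpha(\nu)=0$, then $y=0$ and
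$\la\tc',\Delta\ra=0$, so that $\nu\in\mb^\perp$ by the first expression in~\eqref{eq: form}. If
$\beta(\nu)=0$, then $y'=0$ and $\la\tc,\Delta\ra=0$, so that $\nu\in\mb^\perp$ by the second. Thus $\alpha$ and
$\beta$ both have kernel $\mb^\perp$.

By lemma~\ref{lem: basic}, the map $\beta$ sends $(m_a,m_j)$ to the canonical basis, and $\alpha$ sends
$(n_a,n_j)$ to the canonical basis. The only entry which involves a cancellation is
$$
(m^l,n_b)=\kappa(T'_l,T_b)+\la T'_l,\sigma'_b\ra=0 .
$$
Therefore $(m_a,m_j)$ and $(n_a,n_j)$ are two bases of $\mb/\mb^\perp$. The two change of basis matrices
have columns $\alpha(m_b),\alpha(m_j)$ and $\beta(n_b),\beta(n_j)$ respectively.

By~\eqref{eq: alpha}, we have $(m^a,m_b)=B_{ab}$ and $(m^a,m_j)=G_{aj}$. The second expression
in~\eqref{eq: form} gives
$$
(m^l,m_b)=\la\ind T'_l,s_b\ra=G_{bl},\qquad (m^l,m_j)=-\la\rho_l,T'_j\ra=E_{lj}.
$$
So the first matrix is $W$. By~\eqref{eq: beta} and lemma~\ref{lem: basic} d), we have
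$$
(n^a,n_b)=-E'_{ab},\quad (n^a,n_j)=\la T_a,s'_j\ra=H_{ja},\quad (n^l,n_b)=H_{lb},\quad (n^l,n_j)=-B'_{lj}.
$$
So the second matrix is $W'$.
\end{proof}

Multiplying the blocks, we obtain in particular
\begin{equation}\label{eq: blocks}
GB'=BH^t,\quad HB=B'G^t,\quad GH=1+BE',\quad HG=1+B'E,
\end{equation}
and hence
$$
GB'G^t=B+BE'B .
$$
If $I$ and $J$ are finite and $\det B\neq0$, the remaining identity $G^tH^t=1+EB'$ gives
\begin{equation}\label{eq: inverse}
B'^{-1}=G^tB^{-1}G-E .
\end{equation}

\subsection{Back to Palu's rule}

\begin{cor}\label{cor: palu}
Assume that $\cat(\tc,\susp^i\tc')=0$ for $0<i<d/2$. Then $E$ and $E'$ vanish, the matrices $G$ and $H$
are inverse to each other, and $B=GB'G^t$.
\end{cor}

\begin{proof}
Let $X,Y\in\tc'$ and $w=\lfloor d/2\rfloor$. By~\eqref{eq: vanish}, the term $X_w$ of the minimal resolution of
$X$ lies in $\tc$. Hence $X_i=0$ and $\Ext^i_\tc(X,Y)=0$ for $i>w$. For $0<i\leq w$, the
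composition~\eqref{eq: chain} embeds $\Ext^i_\tc(X,Y)$ in $\cat(X,\susp^iY)=0$. Thus $E=0$. The hypothesis
is unchanged if we pass to the opposite category and interchange $\tc$ and $\tc'$, so $E'=0$ too. The rest
follows from~\eqref{eq: blocks}.
\end{proof}

For $d=2$ the hypothesis is empty. We recover \cite[Theorem 12 a)]{Pa}, with the roles of the two
subcategories interchanged, and without assuming that $\cat$ is algebraic or Calabi--Yau. For any $d$, the
hypothesis holds when $\tc'\subset\tc*\susp\tc$, and so it covers a single mutation.

\subsection{The Calabi--Yau case}

Put $\varepsilon=(-1)^{d-1}$. Two square matrices $B$ and $B'$ are \emph{congruent} if $B'=U^tBU$ for
some $U\in\mathrm{GL}_r(\zb)$.

\begin{theo}\label{theo: cy}
Assume that $\cat$ is $d$-Calabi--Yau. Then $B$, $E$ and $\lk$ are $\varepsilon$-symmetric. If moreover
$I$ and $J$ are finite, of cardinalities $r$ and $r'$, then:
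\begin{itemize}
\item[a)] $B$ and $-B'$ are the Gram matrices of two sublattices, each the orthogonal complement of the
other, in a unimodular $\varepsilon$-symmetric lattice of rank $r+r'$.
\item[b)] There are unimodular $\varepsilon$-symmetric matrices $V$ and $V'$ such that $B\oplus V$ is
congruent to $B'\oplus V'$.
\item[c)] If $d$ is even, then $r\equiv r'\pmod 2$, and $B$ is congruent to $B'$ if and only if $r=r'$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\Delta$ be a triangle with connecting morphism $\gamma$, let $Y$ be an object, and put
$r_i=\rk\cat(Y,\susp^i\gamma)$. We have $r_0=\la Y,\Delta\ra$, and Serre duality gives $r_{d-1}=\la\Delta,Y\ra$.
The long exact sequence gives $r_{i-1}+r_i=\dim\cat(Y,\susp^i\partial\Delta)$, where the dimension is extended
linearly. Taking the alternating sum over $0<i<d$, we get
\begin{equation}\label{eq: serre}
\varepsilon\la\Delta,Y\ra=\la Y,\Delta\ra+\kappa(Y,\partial\Delta).
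\end{equation}
This shows that $\lk$ is $\varepsilon$-symmetric. It also gives $\la s_b,T_a\ra=\varepsilon\delta_{ab}$, whence
$$
\varepsilon B_{ba}=\la s_b,\partial s_a\ra=\la\partial s_b,s_a\ra=B_{ab}.
$$
Finally, by~\eqref{eq: serre} and~\eqref{eq: alpha},
$$
\varepsilon E_{jl}=-\la T'_l,\rho_j\ra+\kappa(T'_l,\ind T'_j)=(m^l,m_j)=E_{lj}.
$$

Let $\Omega$ be the lattice with Gram matrix
$\left(\begin{smallmatrix}B&G\\ \varepsilon G^t&\varepsilon E\end{smallmatrix}\right)$ in a basis $(p_a,p_j)$.
It is $\varepsilon$-symmetric, and unimodular by theorem~\ref{theo: rule}. Let $(q_a,q_j)$ be the dual basis, whose
Gram matrix is the transposed inverse. The $p_a$ have Gram matrix $B$, the $q_j$ have Gram matrix $-B'$,
and their spans are orthogonal complements. This proves a).

Let $L$ be the lattice with basis $(e_a)$ and Gram matrix $B$. The lattice $L\oplus\Omega(-1)$ has the basis formed by
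the vectors $f_a=e_a+p_a$, $q_a$ and $q_j$. The $f_a$ span a totally isotropic sublattice, which is orthogonal to the $q_j$,
and together with the $q_a$ they span a unimodular sublattice. The orthogonal complement of the latter has a
basis obtained by adding combinations of the $f_a$ to the $q_j$. Its Gram matrix is $B'$, which proves b).

An alternating integer matrix is congruent to a direct sum of a zero matrix and of blocks
$\left(\begin{smallmatrix}0&m\\-m&0\end{smallmatrix}\right)$, where the integers $m$ divide one another. It is
thus determined up to congruence by its size and its cokernel, and the cokernel determines the parity of the size.
So c) follows from theorem~\ref{theo: kzero}.
\end{proof}

Assertion a) is the situation of the gluing of lattices along discriminant forms~\cite{Ni}.

\section{Exchange matrices which are not congruent}\label{section: counter}

In this section $d$ is odd. Let $L$ be a positive definite even lattice and $p$ a prime. A
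\emph{$p$-neighbour} of $L$ is an even lattice $L'\subset L\otimes\qb$ such that $L\cap L'$ has index $p$ in
both $L$ and $L'$.

\begin{theo}\label{theo: counter}
\begin{itemize}
\item[a)] For every odd $d\geq5$, there is an algebraic $d$-Calabi--Yau category with two
$d$-cluster--tilting objects, each with three indecomposable summands, whose exchange matrices are not congruent.
\item[b)] Let $d\geq11$ be odd. Let $L$ be a positive definite even lattice, $p$ an odd prime not dividing
$\det L$, and $L'$ a $p$-neighbour of $L$. There is an algebraic $d$-Calabi--Yau category with two
$d$-cluster--tilting objects whose exchange matrices are Gram matrices of $L$ and $L'$.
\end{itemize}
\end{theo}

By~\cite{Ch}, any positive definite even unimodular lattice of the same rank as an even unimodular $L$ is isometric to a
$p$-neighbour of $L$, for all large $p$. So b) applies to any two such lattices, for instance to $E_8^3$ and the Leech lattice.

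To prove the theorem, we apply an autoequivalence to a cluster--tilting object of a reduction, lift the result,
and compute its exchange matrix with the mutation rule.

\subsection{Trivial extensions}

Let $I$ be a finite set and $S=k^I$, with idempotents $e_a$. For a finite-dimensional graded $S$-bimodule $V$, let
$\chi(V)$ be the matrix with entries $\sum_i(-1)^i\dim e_aV^ie_b$.

Let $A=A^0\oplus\dots\oplus A^d$ be a finite-dimensional graded algebra with $A^0=S$. We view its trivial extension
$\Lambda=A\oplus\susp^{-d-1}DA$ as a dg algebra with zero differential. Then $\Lambda^0=S$ and
$\susp^{d+1}\Lambda\simeq D\Lambda$ as bimodules. We call $A$ \emph{admissible} if some tensor power of $\Lambda^1$
over $S$ vanishes. Let $\dc_\Lambda$ be the thick subcategory of the derived category generated by the simple
right modules $S_a$. It contains all finite-dimensional dg modules. Put $\cat_\Lambda=\dc_\Lambda/\per\Lambda$.

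\begin{lem}\label{lem: triple}
If $A$ is admissible, then $(\dc_\Lambda,\per\Lambda,S)$ is a $(d+1)$-Calabi--Yau triple. The exchange matrix of
$S$ in $\cat_\Lambda$ is $\chi(\Lambda)=\chi(A)+\chi(A)^t$.
\end{lem}

\begin{proof}
By the bar resolution, $\Pi=\mathrm{RHom}_\Lambda(S,S)$ is computed by the dual of the tensor coalgebra of
$\susp\Lambda^{>0}$ over $S$. It is concentrated in degrees $\leq0$, and admissibility makes it finite-dimensional in
each degree. The algebra $H^0\Pi$ is basic, with set of vertices $I$. The equivalence $\dc_\Lambda\simeq\per\Pi$ sends
$\susp^{d+1}e_a\Lambda\simeq D(\Lambda e_a)$ to the simple module at $a$. It therefore identifies $\per\Lambda$ with the category
of the dg $\Pi$-modules with finite-dimensional total cohomology. It follows that the standard t-structure restricts to
$\per\Pi$ and has the required property. The duality comes from $\susp^{d+1}\Lambda\simeq D\Lambda$.

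Fix $b$, and put $n=d+1$ and $\tc=\add S$. For $0\leq i\leq n$, let $Y_i=\susp^{n-i}(e_b\Lambda/e_b\Lambda^{>n-i})$, and let $U_i\in\tc$ be
its submodule of degree $0$. We have triangles $Y_{i+1}\to U_i\to Y_i\to\susp Y_{i+1}$, so that
$Y_i\in\tc*\dots*\susp^{n-i}\tc$. Moreover $U_0=S_b$ and $Y_0=\susp^ne_b\Lambda$. In $\dc_\Lambda$, the sequence
$$
\Hom(S,U_1)\to\Hom(S,S_b)\to\Hom(S,Y_0)\to0
$$
is exact and its last term is simple. So $U_1\to S_b$ is right almost split in $\tc$. In $\cat_\Lambda$ we have
$Y_1\simeq S_b$, so the triangle with $i=1$ is~\eqref{eq: ass}. For $i\geq2$, we have
$\cat_\Lambda(S,\susp Y_{i+1})=0$, so these triangles form a resolution of $Y_2$. The $b$-th column of the exchange
matrix is thus $\sum_i(-1)^iU_i$. This is the $b$-th row of the symmetric matrix $\chi(\Lambda)$.
\end{proof}

\begin{lem}\label{lem: reduction}
Let $A$ be admissible, let $I=I_0\sqcup I_1$ and let $e=\sum_{a\in I_0}e_a$. The reduction of $\cat_\Lambda$ at
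$T=\bigoplus_{a\in I_1}S_a$ is triangle equivalent to $\cat_{e\Lambda e}$, by a functor which fixes $S_a$ for $a\in I_0$.
\end{lem}

\begin{proof}
We use the notation of section~\ref{subsection: reduction}. By the previous proof, $\uc^\fd=\thick(e\Lambda)$.
The functor $X\mapsto Xe$ induces a functor $\uc\to\dc_{e\Lambda e}$, and it is enough to show that this is an equivalence.

Let $X,Y\in\uc$. The truncation $Y^{\leq-m}$ is an iterated extension of objects of $\add\susp^iS$ with $i\geq m$. Since $S$ is
silting in both categories, for large $m$ there are no morphisms from $X$ to $Y^{\leq-m}$ or to $\susp Y^{\leq-m}$, before or after
applying the functor. To prove full faithfulness, we may therefore assume that $Y\in\uc^\fd$, and then that
$Y=\susp^iD(\Lambda e)$. This object lies in $(\thick T)^\perp$, so that
$$
\uc(X,Y)=\dc_\Lambda(X,Y)=DH^{-i}(Xe)=\dc_{e\Lambda e}(Xe,Ye).
$$
The functor is dense because $\uc$ has split idempotents and its image contains the $S_a$ for $a\in I_0$.
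\end{proof}

\subsection{A twist}

The following autoequivalence is a dg variant of the stable twists of Dugas~\cite{Du} (see also~\cite{LL}). The proof is
the usual elimination argument for spherical functors, as in~\cite{AL}.

\begin{lem}\label{lem: twist}
Let $P$ be a finite-dimensional non-negatively graded self-injective algebra with $P^0=S$, and let $N$ be a finite-dimensional
positively graded $S$-bimodule. Assume that the square-zero extension $A=P\ltimes(P\otimes_SN\otimes_SP)$ is admissible. Then
$$
\Psi X=\operatorname{cone}(X\otimes_P\Lambda\to X)
$$
defines a triangle autoequivalence of $\cat_\Lambda$. If $\det\chi(P)\neq0$, the class of $\Psi S_a$ in $\kzero(\cat_\Lambda)$ is
given by the $a$-th column of $Z=1-\chi(\Lambda)\chi(P)^{-t}$.
\end{lem}

\begin{proof}
As a graded $P$-bimodule, $\Lambda=P\oplus M\oplus Q$, where $Q=\susp^{-d-1}DP$ and $M$ is the sum of $P\otimes_SN\otimes_SP$ and of its shifted
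dual. Since $P$ is self-injective, $Q$ is invertible and $M$ is a projective bimodule. Let $\pi:\Lambda\to Q$ be the projection.

Put $F=-\otimes_P\Lambda$ and $F'=\Hom_P(\Lambda,-)$. Both functors are exact, and we omit restriction to $P$ from the notation. The natural map
$$
\theta:FY\to F'(Y\otimes_PQ),\qquad y\otimes x\mapsto\big(z\mapsto y\otimes\pi(xz)\big),
$$
is invertible. Indeed, for $Y=P$ it is the isomorphism $\Lambda\simeq\susp^{-d-1}D\Lambda$, and both sides are exact and commute with sums.

Let $\Psi'X$ be the cocone of the unit $X\to F'X$. The functors $\Psi$ and $\Psi'$ preserve quasi-isomorphisms, finite-dimensional modules
and perfect modules. They thus induce triangle endofunctors of $\cat_\Lambda$. The module $\Psi'\Psi X$ is the total module of
$$
FX\to X\oplus F'FX\to F'X,\qquad F'FX=F'X\oplus F'(X\otimes_PM)\oplus F'(X\otimes_PQ).
$$
Up to sign, the second map is the identity on the summand $F'X$. The component of the first map in the last summand is $\theta$. Cancelling these
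two isomorphisms gives a natural chain of quasi-isomorphisms between $\Psi'\Psi X$ and $X\oplus F'(X\otimes_PM)$.

Likewise, $\Psi\Psi'X$ is the total module of
$$
FX\to X\oplus FF'X\to F'X,\qquad FF'X=FX\oplus F\Hom_P(M,X)\oplus F\Hom_P(Q,X).
$$
The component of the first map in $FX$ is the identity. Up to sign, the restriction of the second map to the last summand is $\theta$ followed by
the isomorphism induced by $\Hom_P(Q,X)\otimes_PQ\simeq X$. Hence $\Psi\Psi'X\simeq X\oplus F\Hom_P(M,X)$, naturally in $X$.

For $X=S$, the $P$-modules $X\otimes_PM$ and $\Hom_P(M,X)$ are finitely generated projective, so their images under $F'$ and $F$ are perfect. The
additional summands are therefore perfect for all $X\in\dc_\Lambda$, and $\Psi'$ is inverse to $\Psi$ on $\cat_\Lambda$.

Since $\Lambda$ is projective as a left $P$-module, we have $\chi(\Lambda)=\chi(P)\chi(S\otimes_P\Lambda)$. The last assertion follows, as
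$[\Psi S_a]=[S_a]-[S_a\otimes_P\Lambda]$.
\end{proof}

\begin{prop}\label{prop: glue}
Let $d\geq5$. Let $A_0$ be an algebra as in lemma~\ref{lem: twist}, with set of vertices $I_0$, trivial extension $\Lambda_0$ and matrix $Z$. Assume that
$\chi(P)$ and $B_0=\chi(\Lambda_0)$ have non-zero determinant. Let
$$
B=\begin{pmatrix}B_0&C\\ C^t&B_1\end{pmatrix}
$$
be a symmetric integer matrix with even diagonal and non-zero determinant. Then there is an algebraic $d$-Calabi--Yau category with two
$d$-cluster--tilting objects, whose exchange matrices are $B$ and a matrix
$B'=\left(\begin{smallmatrix}B_0&C'\\ C'^t&B'_1\end{smallmatrix}\right)$ of the same size such that
$$
ZC'\equiv C\pmod{\im B_0},\qquad B'_1-C'^tB_0^{-1}C'=B_1-C^tB_0^{-1}C .
$$
\end{prop}

The congruence is meant column by column. If we change $C'$ modulo $\im B_0$ and keep the second equality, we replace $B'$ by a congruent matrix.

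\begin{proof}
Let $I=I_0\sqcup I_1$ index the rows of $B$, and let $e$ and $T$ be as in lemma~\ref{lem: reduction}. Choose a $k^I$-bimodule $V$,
concentrated in degrees $2$ and $3$, with $eVe=0$ and
$$
\chi(V)+\chi(V)^t=\begin{pmatrix}0&C\\ C^t&B_1-2\cdot\mathrm{Id}\end{pmatrix}.
$$
Let $A=(A_0\times k^{I_1})\ltimes V$, where $A_0^{>0}$ acts by zero on $V$. Then $\Lambda^1=\Lambda_0^1$, so $A$ is admissible. Moreover $e\Lambda e=\Lambda_0$, and the
exchange matrix of $S$ in $\cat=\cat_\Lambda$ is $B$. By lemma~\ref{lem: reduction}, the reduction $\zc/[T]$ is $\cat_{\Lambda_0}$. Its cluster--tilting object
$\bigoplus_{a\in I_0}\Psi S_a$ lifts to a cluster--tilting object $\bigoplus_{a\in I}T'_a$ of $\cat$, with $T'_a=S_a$ for $a\in I_1$.

Let $\tc$ be any cluster--tilting subcategory containing $T$. A $\tc$-resolution of an object of $\zc$ has all its terms in $\zc$, and it projects to a
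resolution in $\zc/[T]$. The same holds for the triangle~\eqref{eq: ass} when $T_b$ is not a summand of $T$, because every morphism $T\to T_b$ then factors through $U$.
Hence indices and exchange matrices in the reduction are obtained by deleting the coordinates in $I_1$.

It follows that the upper left block of $B'$ is the exchange matrix of $\bigoplus_a\Psi S_a$, which is $B_0$. It also follows, by theorem~\ref{theo: kzero}, that the upper left
block $G_0$ of $G$ is congruent to $Z$ modulo $\im B_0$. The columns of $G$ and $H$ indexed by $I_1$ are unit vectors, so that
$$
G=\begin{pmatrix}G_0&0\\ *&1\end{pmatrix},\qquad H^t=\begin{pmatrix}*&w\\ 0&1\end{pmatrix}.
$$
The upper right block of the identity $GB'=BH^t$ reads $G_0C'=B_0w+C$. This proves the congruence.

The rows of $E$ indexed by $I_1$ vanish, since the corresponding objects lie in $\add S$. By~\eqref{eq: inverse}, the matrices $B^{-1}$ and $B'^{-1}$ therefore have the same
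lower right block. These blocks are the inverses of the two Schur complements in the statement.
\end{proof}

\subsection{Examples}

\subsubsection{}
We first show that the correction term is needed for $d=3$. Let $A=k[u]/(u^2)$, with $u$ of degree $2$, so that $B=(4)$. Take $\tc=\add S$ and $\tc'=\susp^{-1}\tc$.
In the proof of lemma~\ref{lem: triple} we have $U_1=0$, so that $Y_2\simeq\susp^{-1}S$ and $G=(3)$. Since $\det W=\pm1$, we get $E=(2)$, and the rule reads
$$
\begin{pmatrix}4&3\\3&2\end{pmatrix}^{-1}=\begin{pmatrix}-2&3\\3&-4\end{pmatrix}.
$$
Here $G$ is not invertible and $GB'G^t\neq B$.

\subsubsection{Proof of theorem~\ref{theo: counter} a)}
Let $P$ be the algebra with radical square zero on the quiver $1\rightleftarrows2$, with the arrow in $e_1Pe_2$ of degree $1$ and the arrow in $e_2Pe_1$ of degree $2$.
It is self-injective. Let $N=e_1Ne_2\oplus e_2Ne_1$, where the two summands have dimension $2$ and lie in degrees $1$ and $2$ respectively.

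The algebra $A_0$ is concentrated in degrees $\leq5$, with $A_0^1\subset e_1A_0e_2$ and $A_0^5\subset e_2A_0e_1$. For every odd $d\geq5$, we thus have
$\Lambda_0^1\subset e_1\Lambda_0e_2$, and $A_0$ is admissible. With $\iota=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, we have $\chi(P)=1+\iota$ and $\chi(N)=2\iota$. Therefore
$$
\chi(A_0)=1+\iota+2\iota(1+\iota)^2=-3+\iota,\qquad B_0=-6\cdot\mathrm{Id},\qquad Z=4+3\iota .
$$
Note that $Z^2\equiv1\pmod 6$. Apply proposition~\ref{prop: glue} with $C=(1,0)^t$ and $B_1=(-2)$. Then $C'\equiv ZC\equiv(-2,3)^t\pmod 6$. Up to congruence, the two exchange matrices are
$$
B=\begin{pmatrix}-6&0&1\\0&-6&0\\1&0&-2\end{pmatrix},\qquad
B'=\begin{pmatrix}-6&0&-2\\0&-6&3\\-2&3&-4\end{pmatrix}.
$$
The quadratic form of $-B$ takes the value $2$. That of $-B'$ is
$$
6\Big(x+\frac z3\Big)^2+6\Big(y-\frac z2\Big)^2+\frac{11}6z^2 .
$$
On integer vectors, it is a multiple of $6$ if $z=0$, at least $4$ if $|z|=1$, and larger than $7$ if $|z|\geq2$. It never takes the value $2$, so $B$ and $B'$ are not congruent.\qed

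\subsubsection{Proof of theorem~\ref{theo: counter} b)}
We write $x\cdot y$ for the inner product of $L$. Choose $y\in L'\setminus L$ and put $w=py$. Then $w\in L\setminus pL$ and $p^2$ divides $w\cdot w$. Since $p\nmid\det L$, the lattice
$L\cap L'$ consists of the $x\in L$ with $x\cdot w\equiv0\pmod p$, and there is a $z\in L$ with $w\cdot z\equiv1\pmod p$. As $L$ has rank at least $2$, we can choose a primitive
vector $v\equiv w+pz\pmod{p^2L}$. Then $v\cdot v\equiv 2p\pmod{p^2}$. So $v\cdot v=2pq$, with $q=1+cp$ for some integer $c\geq0$.

Let $P=k\oplus P^2\oplus k$, in degrees $0$, $2$ and $4$, be the commutative self-injective algebra defined by a non-degenerate symmetric form on a space $P^2$ of dimension $p-2$.
Let $N=k^c$, in degree $2$. The algebra $A_0$ is concentrated in even degrees $\leq10$, so it is admissible for odd $d\geq11$. We have
$$
\chi(A_0)=p+cp^2=pq,\qquad B_0=2pq,\qquad Z=1-2q,\qquad Z^2\equiv1\pmod{2pq}.
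$$
Apply proposition~\ref{prop: glue} to the Gram matrix $B$ of a basis $v,f_1,\dots,f_m$ of $L$. We get $C'\equiv(1-2q)C$. The vectors
$$
f'_j=f_j-\frac{f_j\cdot v}{p}\,v
$$
satisfy $f'_j\cdot v=(1-2q)f_j\cdot v$, and have the same projections on $v^\perp$ as the $f_j$. Hence $B'$ is a Gram matrix of the lattice $L''$ with basis $v,f'_1,\dots,f'_m$.

The lattice $L''$ is integral, differs from $L$, and has the same determinant. It contains $x-\frac{x\cdot v}pv$ for all $x\in L$, so it contains $L\cap L'$, necessarily with index $p$.
The $p$-part of the discriminant form of $L\cap L'$ is non-degenerate of order $p^2$, and so it has at most two isotropic subgroups of order $p$. Thus $L$ and $L'$ are the only integral
lattices containing $L\cap L'$ with index $p$, and $L''=L'$.\qed

\end{document}
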